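\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\setlist[enumerate]{label=(\roman*),noitemsep,topsep=2pt}

\begin{document}
\title{Posted Prices and Posted Information\\ with General Match Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms direct a consumer's search by posting a price and an information policy. For binary match values, Au and Whitmeyer (2024) find a unique symmetric equilibrium, with full information and dispersed prices, and ask what happens when values have a density. For smooth positive densities, we show that their conclusion holds in all sufficiently thick markets if the lowest match value exceeds marginal cost, and fails for every number of firms if the two are equal. For arbitrary priors, symmetric equilibria exist, involve active search, and approach full information at rate \(1/n\). Thin markets differ from the binary case. A duopoly can have a single price and random partial disclosure, and consumers can prefer posted information at every market size.
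\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D43; D83

\section{Introduction}

A shopper can often learn two things about a seller before paying a visit: what it charges, and how thoroughly it lets her inspect its product. Both affect where she goes first. A seller can therefore compete for her attention by cutting its price or by promising a more revealing trial.

What the trial reveals is usually a matter of degree. This gives the seller choices that it lacks when the product either fits or does not. It can, for example, report good and mediocre matches together while identifying poor ones. We ask whether competition still produces full disclosure when such policies are available.

\bigskip
\noindent\textbf{Binary match values (what is known):} \citet{aw24} solve this game when match values are \(0\) or \(1\). Their Proposition 4.5 shows that the symmetric equilibrium is unique, with full information and random prices. Their Proposition 5.1 shows that consumers prefer posted to hidden information if and only if there are enough firms. They leave general priors, and densities in particular, as an open question. Two obstacles stand in the way. The equilibrium price distribution has no evident closed form, and one must rule out joint deviations in price and information.

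\bigskip
\noindent\textbf{General match values (this paper):} Our main result, Proposition \ref{main}, concerns smooth positive densities. If the lowest match value exceeds marginal cost, then every sufficiently thick market has a unique symmetric equilibrium, among all mixtures over prices and signals. Firms provide full information and draw prices from a decreasing density on an interval. We also find the exact asymptotics of profit and of the highest price. If the lowest value equals marginal cost, full information is not provided in a symmetric equilibrium for any number of firms. Thickness cannot be dropped either: with uniform values, a duopoly can have a single price and random partial disclosure (Proposition \ref{thin}).

Several conclusions need no density. For every prior under which information matters, symmetric equilibria exist and have active search and positive profits. In thick markets they have dispersed prices and nearly full information, and they benefit consumers (Propositions \ref{general} and \ref{thickwelfare}). The thin-market half of the binary welfare ranking does not generalize. With a triangular density, consumers can prefer posted information even in a duopoly (Proposition \ref{reversal}).

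The main proof avoids solving for best responses to an unknown equilibrium. Once its profit is fixed, an equilibrium solves an all-pay contest, and a convexity inequality shows that this contest has only one symmetric outcome. It then suffices to exhibit a full-information equilibrium of the contest at each relevant profit level, and to show that only one level is consistent with the market.

\subsection{Related Literature}

The model is that of \citet{aw24}, which adds prices to \citet{aw23}. The latter paper introduces randomization over signals supported by a linear payoff, a device that we use in Proposition \ref{thin}. \citet{choi} and \citet{ding} study price-directed search with exogenous information, using consumer heterogeneity and binary values, respectively.

\citet{hkb} allow general priors and flexible information without search costs. They characterize symmetric pure-price equilibria and show that intense competition induces accurate information. With search costs, thick markets have no symmetric pure-price equilibrium, so prices must be treated differently. \citet{bk} study undirected search without prices and find that concealment persists in large markets.

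Three of our tools have familiar sources. The link between price dispersion and all-pay contests appears in \citet{bkv} and \citet{ms}. Our comparison of two equilibria is a monotonicity argument in the tradition of \citet{rosen} and \citet{ll}. The existence proof follows ideas of \citet{sz} and \citet{reny}.

\section{Model}

There are \(n\ge2\) firms with zero marginal cost and one consumer with unit demand and outside option \(0\). Her match values are independent draws from a prior \(F\) on \([0,1]\). The prior has mean \(\mu\), and the lowest point of its support is \(a\).

Firms simultaneously post \emph{offers}. An offer consists of a price \(p\in[0,1]\) and a signal about the firm's own match value \(x\). We identify a signal with the joint law of \(x\) and the posterior mean \(X\). Firms may randomize. The consumer sees the realized offers and then searches sequentially with free recall. A visit costs \(c\), reveals \(X\), and is required for purchase. We assume throughout that
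\[0<c<\mu-a.\]
If \(c\ge\mu-a\), signals cannot affect the effective values defined next, and the game reduces to Bertrand competition. We study symmetric equilibria.

\subsection{Reducing Search to a Static Choice}

The index \(U\) of a signal solves \(\E(X-U)^+=c\). By \citet{wei}, the consumer visits firms in decreasing order of their reservation values \(U-p\). She stops once her best option in hand exceeds all remaining reservation values. Define the \emph{effective value}
\[W=\min\{X,U\}-p.\]
She buys from a firm with the highest effective value, provided it is nonnegative, and her expected payoff is \(\E\max\{0,W_1,\dots,W_n\}\) \citep{kww,arm,choi}. Ties between firms are broken uniformly.

Let \(z\) be the index of the signal \(X=x\), and put
\[q=\P(x\ge z),\qquad L=z-a,\qquad y=z-\min\{x,z\},\qquad \hat y=z-\min\{X,U\}.\]
Our assumption on \(c\) gives \(a<\mu-c<z\) and \(0<q<1\). The index equation implies the following for every signal.
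\begin{enumerate}[label=(F\arabic*)]
\item \(\E\min\{X,U\}=\mu-c\). Also \(\P(X\ge U)\ge c\), since \((X-U)^+\le1\).
\item \(U\) is weakly continuous in the signal and weakly rises when the signal is refined. In particular, \(\mu-c\le U\le z\).
\item \(\hat y\) is a mean-preserving contraction of \(y\). Indeed, for \(t\le U\),
\[\E(\min\{X,U\}-t)^+=\E(X-t)^+-c\le\E(x-t)^+-c=\E(\min\{x,z\}-t)^+.\]
\end{enumerate}

\begin{definition}
A signal provides \emph{full information} if it reveals \(x\) whenever \(x<z\).
\end{definition}

Pooling values above \(z\) has no effect on effective values, so we identify all such signals. A signal provides full information if and only if \(\hat y\) and \(y\) have the same law. For the nontrivial direction, equal laws give \(\E(t-X)^+=\E(t-x)^+\) for all \(t\le z\). Equality in Jensen's inequality then means that, given \(X\), the value \(x\) lies on one side of each rational \(t\le z\). Hence \(x=X\) or \(x\ge z\).

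\section{Hidden Information}

Our welfare benchmark is the market in which only prices are posted. \citet[Proposition 3.3]{aw24} show that its symmetric equilibrium has zero prices and a single visit, and they observe in their Section 6 that this holds for general priors (see also \citealp{whit}). Profit is then \(0\) and consumer surplus is \(\mu-c\). We use only these two numbers.

\section{Posted Information}

For a symmetric strategy, let \(K\) be the distribution function of a firm's effective value, averaged over its offers. Let \(\pi\) be its profit.

\begin{lemma}\label{exist}
A symmetric equilibrium exists. In every symmetric equilibrium, \(\pi>0\) and \(K\) has no atom in \([0,\infty)\).
\end{lemma}
\begin{proof}
See Appendix \ref{existproof}.
\end{proof}

Thus an effective value \(w\ge0\) sells with probability \(K(w)^{n-1}\). Write \(W^*=\min\{x,z\}-p\) for the effective value that a firm would have if it kept its price and provided full information.

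\begin{proposition}\label{general}
For every prior, every symmetric equilibrium has these properties.
\begin{enumerate}
\item \(\pi\le(1-c)^{n-1}\), and the consumer visits all \(n\) firms with positive probability.
\item \(\E\,|W^+-(W^*)^+|\le2/n\).
\item If \(nq>1\), the price distribution is not degenerate.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{generalproof}.
\end{proof}

\subsection{A Related Contest}

Fix \(\lambda>0\). In the \emph{\(\lambda\)-contest}, a firm either exits and gets \(0\), or makes an offer with \(p>0\) and gets
\[\P(\text{sale})-\lambda/p.\]
Exit counts as a negative effective value. In a symmetric equilibrium of the market, every offer satisfies \(\P(\text{sale})\le\pi/p\), with equality on path. It is therefore a symmetric equilibrium of the \(\pi\)-contest, with value zero and no exit. As in the market, undercutting rules out atoms of \(K\) in \([0,\infty)\) in any symmetric equilibrium of the contest.

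\begin{lemma}\label{mono}
If \(n\ge3\), all symmetric equilibria of the \(\lambda\)-contest have the same \(K\) on \([0,\infty)\).
\end{lemma}
\begin{proof}
Take two equilibria with distributions \(K_1,K_2\), and set \(k_i=K_i(0)\). Let \(S_{ij}=\int_0^\infty K_j^{n-1}\,dK_i\) be the sale probability of strategy \(i\) against rivals using \(j\). Add the two conditions that neither strategy is a profitable deviation from the other. The costs \(\lambda/p\) cancel, leaving
\[S_{12}+S_{21}-S_{11}-S_{22}\le0.\]
For \(j\ge2\), let \(\beta_j(u,u')=u^j-u'^j-ju'^{\,j-1}(u-u')\). This is positive for distinct \(u,u'\ge0\). Integration by parts gives
\[\int_0^\infty(K_1-K_2)\,d(K_2^{n-1})=-(k_1-k_2)k_2^{n-1}-S_{12}+S_{22}.\]
Since \(S_{ii}=(1-k_i^n)/n\), it follows that
\[S_{12}+S_{21}-S_{11}-S_{22}=\int_0^\infty\beta_{n-1}(K_1,K_2)\,dK_2+\frac1n\beta_n(k_1,k_2).\]
So \(k_1=k_2\), and by continuity \(K_1=K_2\) on the support of \(K_2\) in \([0,\infty)\). By symmetry they agree on the support of \(K_1\) too. Both are constant between these supports, so they agree on \([0,\infty)\).
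\end{proof}

In particular, for any prior and \(n\ge3\), equilibrium profit determines the distribution of nonnegative effective values.

\subsection{Thick Markets}

\begin{definition}
The prior is \emph{regular} if on \([a,z)\) it has a density \(f\) that extends to a strictly positive, continuously differentiable function on \([a,z]\).
\end{definition}

No restriction is placed on \(F\) above \(z\). For a regular prior, \(y\) has an atom \(q\) at \(0\) and density \(g(u)=f(z-u)\) on \((0,L]\). Constants in \(O(\cdot)\), and the meaning of ``large \(n\),'' depend only on \(F\) and \(c\).

Suppose \(a>0\) and let \(P=\frac12\min\{a,L\}\). The \emph{restricted \(\lambda\)-contest} allows only exit and full-information offers with \(p\le P\). Describe a symmetric equilibrium of it by its value \(v\ge0\), its exit probability \(\xi\), and its price measure \(\Phi\), which has mass \(1-\xi\). Let \(p_0\) and \(\bar p\) be the endpoints of the support of \(\Phi\).

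It is convenient to measure effective values downward from \(z\), so that \(z-W=p+\hat y\). Define
\begin{equation}\label{GDQ}
G(t)=\xi+\int\P(y>t-p)\,d\Phi(p),\qquad D=G^{n-1},\qquad Q(p)=\E D(p+y).
\end{equation}
An arbitrary offer sells with probability at most \(\E D(p+\hat y)\), with equality if \(p\le a\). Equilibrium requires that \(v\xi=0\) and
\begin{equation}\label{eqm}
Q(t)\le v+\lambda/t\quad\text{on }(0,P],\quad\text{with equality on the support of }\Phi.
\end{equation}

\begin{lemma}\label{restricted}
Let \(F\) be regular with \(a>0\), let \(n\) be large, and let \(0<\lambda\le(1-c)^{n-1}\). The restricted \(\lambda\)-contest has a symmetric equilibrium, and each one has these properties.
\begin{enumerate}
\item \(\Phi\) has support \([p_0,\bar p]\) and a decreasing density there, and \(\bar p=O(1/n)\).
\item \(D\) is convex on \([p_0,\infty)\) and strictly convex on \([p_0,\bar p+L]\).
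\item It is an equilibrium of the unrestricted \(\lambda\)-contest, and every offer that is a best response has \(p\in[p_0,P)\).
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{restrictedproof}, which builds on Appendix \ref{convexapp}.
\end{proof}

The idea is as follows. In a thick market, almost all sales come from the atom at \(y=0\). On the price support, \eqref{eqm} therefore makes \(D(t)\) close to \((v+\lambda/t)/q\), which is convex. Beyond the support, raising \(G\) to a high power produces convexity. By (F3), convexity makes full information optimal at each price, and this disposes of joint deviations.

\begin{lemma}\label{unique}
Let \(F\) be regular with \(a>0\), and let \(n\) be large. Across all \(\lambda\le(1-c)^{n-1}\), at most one \(\Phi\) is an equilibrium of a restricted contest with \(v=\xi=0\).
\end{lemma}
\begin{proof}
See Appendix \ref{uniqueproof}.
\end{proof}

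We can now state the main result.

\begin{proposition}\label{main}
Let \(F\) be regular.
\begin{enumerate}
\item If \(a>0\), then for all large \(n\) there is a unique symmetric equilibrium. Firms provide full information and draw prices from a decreasing density on an interval \([p_0,\bar p]\). As \(n\to\infty\),
\[\bar p\sim\frac{1-q}{nf(z)}\qquad\text{and}\qquad\pi\sim\frac{q(1-q)^n}{e\,nf(z)}.\]
\item If \(a=0\), then for every \(n\) and in every symmetric equilibrium, firms provide full information with probability zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Existence is Lemma \ref{exist}. Let \(\sigma\) be any symmetric equilibrium and set \(\lambda=\pi\). By Proposition \ref{general}, Lemma \ref{restricted} applies and supplies an equilibrium \((v,\xi,\Phi)\) of the restricted contest. Both it and \(\sigma\) are equilibria of the unrestricted contest, so by Lemma \ref{mono} they have the same \(K\) on \([0,\infty)\). They therefore have the same value and the same best responses.

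It follows that \(v=0\) and that almost every offer in \(\sigma\) has \(p\in[p_0,P)\). Such offers have \(W\ge a-P>0\), so \(\xi=K(0)=0\). Because the two distributions \(K\) coincide, almost every offer in \(\sigma\) also has \(p+\hat y<\bar p+L\) almost surely.

For such an offer, convexity and \eqref{eqm} give \(\lambda/p=\E D(p+\hat y)\le Q(p)\le\lambda/p\). Hence
\[0=Q(p)-\E D(p+\hat y)=\int\big[\E(t-p-y)^+-\E(t-p-\hat y)^+\big]\,dD'(t).\]
The integrand is continuous, is nonnegative by (F3), and vanishes for \(t\le p_0\). Since \(D'\) is strictly increasing on \((p_0,\bar p+L)\), the integrand vanishes there too. Thus the laws of \(p+y\) and \(p+\hat y\) agree below \(\bar p+L\). The second has all its mass there, so the laws coincide and the offer provides full information.

Therefore \(\sigma\) is itself an equilibrium of the restricted \(\pi\)-contest with \(v=\xi=0\). Lemmas \ref{restricted} and \ref{unique} give its form and its uniqueness. Appendix \ref{asymptotics} derives the asymptotics.

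(ii) Suppose full information has positive probability. Prices are positive and \(a=0\), so \(K(0)>0\). Almost every full-information offer has \(p<z\), since higher prices earn nothing and mass at \(p=z\) would create an atom of \(K\) at \(0\).

Modify such an offer by pooling a short interval \([p-\varepsilon,p+\varepsilon']\) whose conditional mean is \(p\). The index is unchanged. Sales from this interval were at most \(K(\varepsilon')^{n-1}\P(p\le x\le p+\varepsilon')\). They are now \(K(0)^{n-1}\P(p-\varepsilon\le x\le p+\varepsilon')\). The ratio of the second quantity to the first tends to \(2\) as \(\varepsilon\to0\), so the deviation is profitable.
\end{proof}

With binary values, the highest price is \(z\) for every \(n\). With a density and \(a>0\), it vanishes, because the most expensive firm must compete with cheap rivals whose match values are only slightly worse than its own.

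\subsection{Thin Markets}

The requirement that \(n\) be large is needed in Proposition \ref{main}(i). With few firms, both full information and price dispersion can fail.

\begin{proposition}\label{thin}
Let \(n=2\) and let \(F\) be uniform on \([a,1]\). For all sufficiently small \(a\ge0\) and \(c>0\), there is a symmetric equilibrium in which both firms charge the same deterministic price and randomize over signals with three realizations.
\end{proposition}
\begin{proof}
See Appendix \ref{thinproof}.
\end{proof}

\section{Comparative Statics}

By Lemma \ref{exist}, firms strictly prefer posted information for every prior and every \(n\). In thick markets consumers agree.

\begin{proposition}\label{thickwelfare}
For every prior, consumer surplus in every symmetric equilibrium is at least \(z-n\pi/q\). Consumers therefore strictly prefer posted information whenever
\[n(1-c)^{n-1}<q(z-\mu+c),\]
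and so for all large \(n\).
\end{proposition}
\begin{proof}
Full information at price \(t\in(0,z]\) earns at least \(tqK(z-t)^{n-1}\), which cannot exceed \(\pi\). Hence surplus is
\[z-\int_0^zK(z-t)^n\,dt\ \ge\ z-\int_0^\infty\min\Big\{1,\Big(\frac{\pi}{qt}\Big)^{\frac n{n-1}}\Big\}\,dt\ =\ z-\frac{n\pi}{q}.\]
Now apply Proposition \ref{general}(i) and compare with \(\mu-c\).
\end{proof}

With binary values, duopoly consumers always prefer hidden information. This is not true in general, even for log-concave densities.

\begin{proposition}\label{reversal}
Let \(a\in(0,1)\) and \(F(x)=\big(\frac{x-a}{1-a}\big)^2\) on \([a,1]\). If \(c\) is sufficiently close to \(\mu-a\), then for every \(n\ge2\) there is a symmetric equilibrium, with full information and dispersed prices, that consumers strictly prefer to hidden information.
\end{proposition}
\begin{proof}
See Appendix \ref{reversalproof}.
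\end{proof}

The reason is that information protects the consumer against bad matches of every size. A duopolist's profit, by contrast, is what it can earn at a single price from its rival's bad matches. Under the triangular density the first amount exceeds twice the second.

\section{Discussion}

For smooth positive densities, the binary equilibrium characterization holds in all sufficiently thick markets exactly when the lowest match value exceeds marginal cost. For general priors and market sizes, three of the binary conclusions can fail: full information, price dispersion, and the thin-market welfare ranking.

We have not settled whether the symmetric equilibrium is unique for every prior and every \(n\). This remains open even for regular priors when \(a=0\) or the market is thin. For \(n\ge3\), Lemma \ref{mono} reduces uniqueness of the distribution of nonnegative effective values to uniqueness of profit. We also have not computed the market size at which Proposition \ref{main}(i) starts to apply, and we do not treat asymmetric equilibria.

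\appendix
\section{Omitted Proofs}

\subsection{Lemma \ref{exist} Proof}\label{existproof}
\begin{proof}
Fix \(w\in(\mu-c,z)\). By (F1), each rival's effective value is below \(w\) with positive probability, whatever its strategy. Full information at price \(z-w\) thus earns a positive profit. So in equilibrium \(\pi>0\) and prices are positive. If \(K\) had an atom in \([0,\infty)\), a positive mass of offers would tie for the sale with positive probability. An arbitrarily small price cut would win those ties and lose no sales, a contradiction.

For existence, note that the set of offers is weakly compact and that, by (F2), the law of \(W\) is continuous in the offer. Add independent noise, uniform on \([0,\eta]\), to each effective value. Payoffs are then continuous, and the fixed-point theorem of \citet{glick} gives a symmetric equilibrium \(\sigma_\eta\) with profit \(\pi_\eta\). Along a sequence \(\eta\to0\), let \(\sigma_\eta\to\sigma\) and \(\pi_\eta\to\hat\pi\).

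Let \(\bar u(o)\) be the profit of offer \(o\) against \(\sigma\) if it wins all ties. Suppose its price is positive, and cut it by \(\varepsilon\). For \(\eta<\varepsilon/2\), the new offer sells in the perturbed game whenever the original \(W\) is nonnegative and all rival values are below \(W+\varepsilon/2\). The portmanteau theorem, followed by \(\varepsilon\to0\), gives \(\bar u(o)\le\hat\pi\). This bound is trivial at price zero, so it holds for every \(o\). In particular \(\hat\pi>0\).

Let \(I\) be the set of firms with the highest nonnegative effective value. The quantity \(\max_{i\in I}p_i\), taken to be \(0\) when \(I\) is empty, is upper semicontinuous in prices and effective values. Hence
\[n\hat\pi\le\E_\sigma\max_{i\in I}p_i\le\E_\sigma\sum_{i\in I}p_i=n\int\bar u\,d\sigma\le n\hat\pi.\]
All of these are equalities. So almost every offer maximizes \(\bar u\) and has a positive price, and \(|I|\le1\) almost surely. Thus \(K\) has no atom in \([0,\infty)\), \(\bar u\) is the true payoff, and \(\sigma\) is an equilibrium.
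\end{proof}

The proof also applies when offers are restricted to full information and prices in \([0,L]\), since \(z-w<L\). It applies as well to the restricted \(\lambda\)-contest with \(\lambda<P\). There we take prices in \([\lambda/2,P]\), treat exit as \(W=-1\), replace the weights \(p_i\) by \(1\), and subtract the continuous cost \(\lambda/p\). Prices below \(\lambda\) are worse than exit, and every other price can be cut. In both restricted games \(\Phi\) is atomless in every symmetric equilibrium, because \(y\) has an atom and ties would be undercut.

\subsection{Proposition \ref{general} Proof}\label{generalproof}
\begin{proof}
(i) Let \(w_*\) be the essential infimum of the reservation value \(U-p\). Since \(\pi>0\), we have \(w_*\ge0\). By (F1), each offer puts mass at least \(c\) on its reservation value. As \(K\) has no atom at \(w_*\), we get \(U-p>w_*\) almost surely, and so \(K(w_*)\le1-c\). An offer earns at most \(K(U-p)^{n-1}\). Letting \(U-p\) approach \(w_*\) gives
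\[0<\pi\le K(w_*)^{n-1}\le(1-c)^{n-1}.\]
With probability \(K(w_*)^n>0\), all effective values are at most \(w_*\). In that event no option ever reaches any reservation value, and the consumer visits every firm.

(ii) Fix \(w>0\) and an optimal offer. Refine its signal by revealing \(x\) whenever \(W\le w\), and call the new effective value \(W'\). By (F2), \(W'\ge W\) on \(\{W>w\}\). Also \(W'\ge w\) on \(\{W\le w\le W^*\}\). Indeed, either \(U-p>w\), so that the new reservation value exceeds \(w\), or the refinement reveals everything and \(W'=W^*\).

The refinement is not profitable. Averaging over offers,
\[K(w)^{n-1}\,\P(W\le w\le W^*)\le\int_0^wK^{n-1}\,dK\le\frac{K(w)^n}{n}.\]
So \(\P(W\le w\le W^*)\le1/n\), trivially so if \(K(w)=0\). Integrating over \(w\in(0,z)\) gives \(\E\big((W^*)^+-W^+\big)^+\le1/n\). By (F3), \(\E W^+\le\E(W^*)^+\). These two inequalities prove the claim.

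(iii) If all firms charge \(p\), then \(\pi\le p/n\). Full information at that price yields \(W=z-p\) with probability \(q\), and this value sells for sure. Hence \(pq\le p/n\).
\end{proof}

\subsection{A Convexity Lemma}\label{convexapp}

Suppose \(y\) has an atom \(q\) at \(0\) and a density \(g\) that is \(C^1\) on \([0,L]\) and positive on \([0,L)\). Set \(g=0\) elsewhere. Let \(\Phi\ne0\) be atomless with \(0<p_0<\bar p<L\), and define \(G,D,Q\) by \eqref{GDQ}. Then
\begin{equation}\label{dG}
-dG=q\,d\Phi+h(t)\,dt,\qquad h(t)=\int g(t-p)\,d\Phi(p).
\end{equation}
The function \(h\) is continuous, so \(D\) is \(C^1\) off the support of \(\Phi\).

\begin{lemma}\label{convex}
Suppose that \(Q(t)\le v+\lambda/t\) on \((0,\bar p]\), with equality on the support of \(\Phi\), where \(v\ge0\) and \(\lambda>0\). Let \(A,A'\ge0\) satisfy \(g'\le Ag\) on \([0,L]\) and \(g'\ge-A'g\) on \([0,\bar p]\). Put \(C=\max\{A,g(0)/q\}\), and suppose that
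\begin{equation}\label{star}
t(A'+C)+\frac{n-2}{n-1}\cdot\frac{Q(t)}{qD(t)}<2\qquad\text{for all }t\in[p_0,\bar p].
\end{equation}
\begin{enumerate}
\item The support of \(\Phi\) is \([p_0,\bar p]\). On its interior, \(D\) is \(C^2\) and \(D''\ge(2/t-C)|D'|>0\).
\item If \(D\) is also convex on \((\bar p,\infty)\), then it is convex on \([p_0,\infty)\). An offer with any signal then sells with probability at most \(Q(p)\) if \(p\ge p_0\), and with probability less than \(v+\lambda/p\) if \(0<p<p_0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(Q=qD+R\), where \(R(t)=\int_0^LD(t+u)g(u)\,du\). Since \(D\) is continuous and nonincreasing, \(R\) is \(C^1\) with
\[R'(t)=\int_t^{t+L}g(r-t)\,dD(r)=g(L)D(t+L)-g(0)D(t)-\int_0^LD(t+u)g'(u)\,du.\]
For \(t>0\) we have \(t+L>\bar p\), so \(D\) is \(C^1\) near \(t+L\). Wherever \(D\) is also \(C^1\) near \(t\), the function \(R\) is therefore \(C^2\), and
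\begin{equation}\label{R2}
\begin{split}
R''(t)&=g(L)D'(t+L)-g(0)D'(t)-\int_t^{t+L}g'(r-t)\,dD(r)\\
&\le g(0)|D'(t)|+A|R'(t)|\le C|Q'(t)|.
\end{split}
\end{equation}
The last step uses \(|Q'|=q|D'|+|R'|\).

(i) Suppose the support has a gap \((t_1,t_2)\subset(p_0,\bar p)\). On it, \(G'=-h<0\) and \(h'\ge-A'h\). Hence \(D''\le\big((n-2)h/G+A'\big)|D'|\). With \eqref{R2}, this gives
\[Q''\le\big((n-2)h/G+A'+C\big)|Q'|.\]
The function \(t(Q(t)-v)\) is at most \(\lambda\) on the gap and equals \(\lambda\) at both ends. It therefore attains its minimum at an interior point \(t\). There \(t|Q'|=Q-v\) and \(tQ''\ge2|Q'|>0\). The first condition implies \(tq(n-1)Dh/G\le Q\). The second then yields
\[2\le t(A'+C)+t(n-2)\frac hG\le t(A'+C)+\frac{n-2}{n-1}\cdot\frac{Q}{qD},\]
contradicting \eqref{star}. So there are no gaps.

On \((p_0,\bar p)\) we now have \(qD=v+\lambda/t-R\). Thus \(D\) is \(C^1\), so \(R\) is \(C^2\), so \(D\) is \(C^2\). Since \(Q''=2|Q'|/t\), \eqref{R2} and \eqref{star} give \(qD''\ge(2/t-C)|Q'|>0\). This proves (i).

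(ii) By \eqref{dG}, the left derivative of \(D\) at \(\bar p\) is at most its right derivative. So \(D\) is convex on \([p_0,\infty)\), and the claim for \(p\ge p_0\) follows from (F3).

For lower prices, let \(\hat D\) equal \(D\) on \([p_0,\infty)\) and follow the right tangent of \(D\) at \(p_0\) to the left of \(p_0\). Then \(\hat D\) is convex. It is at least \(D\), because \(D=1\) on \([0,p_0]\). An offer at price \(p\) thus sells with probability at most \(\hat Q(p)=\E\hat D(p+y)\).

At \(p_0\), the function \(\hat Q\) has the same value and slope as \(v+\lambda/t\). On \((0,p_0)\) we have \(\hat D''=0\), so the computation in \eqref{R2} gives \(\hat Q''\le C|\hat Q'|<2|\hat Q'|/t\). Hence \(t^2|\hat Q'(t)|\) is strictly increasing there, and so is less than \(\lambda\). It follows that \(\hat Q(t)-\lambda/t\) increases strictly to \(v\) on \((0,p_0)\).
\end{proof}

\subsection{Lemma \ref{restricted} Proof}\label{restrictedproof}
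\begin{proof}
For large \(n\) we have \(\lambda<P\), so existence was shown in Appendix \ref{existproof}. Fix an equilibrium and let \(m=1-\xi\). Let \(g_-\) and \(g_+\) be the minimum and maximum of \(g\) on \([0,L]\), and set \(A=A'=\max|g'|/g\). Write \(\Phi(t)\) for the mass of prices at most \(t\).

\medskip\noindent\textbf{Step 1. Most prices are low.} If \(\xi>0\), then \(v=0\) and \(\xi^{n-1}\le Q(P)\le\lambda/P\). Thus \(\xi\le(1-c)P^{-1/(n-1)}\), and \(m\ge c/2\) for large \(n\). By \eqref{dG},
\begin{equation}\label{hlow}
h(t)\ge g_-\Phi(t)\quad\text{for }t\le L.
\end{equation}
Compare \eqref{eqm} at \(\bar p\) and at \(\bar p-\varepsilon\), use \eqref{hlow}, and let \(\varepsilon\to0\). This gives
\[q(n-1)G(\bar p)^{n-2}g_-m\le\frac{\lambda}{\bar p^2}\le\frac{Q(\bar p)}{\bar p}\le\frac{G(\bar p)^{n-1}}{\bar p}.\]
Since \(G(\bar p)\ge\P(y>P)>0\), we obtain \(\bar p\le1/\big((n-1)qg_-m\big)=O(1/n)\).

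\medskip\noindent\textbf{Step 2. The atom dominates.} For \(t\in[0,\bar p]\) and \(u\in[0,L]\), \eqref{hlow} gives \(G(t+u)/G(t)\le1-g_-m(u-\bar p)^+\). Hence, for \(j\in\{n-2,n-1\}\),
\begin{equation}\label{decay}
\int_0^L\Big(\frac{G(t+u)}{G(t)}\Big)^jg(u)\,du\le g_+\Big(\bar p+\frac1{jg_-m}\Big)=O(1/n).
\end{equation}
So \(Q/(qD)=1+O(1/n)\) on \([0,\bar p]\). The left side of \eqref{star} is then \(1+O(1/n)\), and Lemma \ref{convex}(i) applies.

\medskip\noindent\textbf{Step 3. The price density decreases.} On \((p_0,\bar p)\), \(G\) is \(C^2\). By \eqref{dG}, \(\Phi\) has the continuous density \(\varphi=(-G'-h)/q\). Then \(h\) and \(\varphi\) are \(C^1\), and
\[h'=g(0)\varphi+\int g'(t-p)\,d\Phi(p)\ge-Ah\ge-A|G'|.\]
Also \(|D'|/D\le|Q'|/(qD)\le Q/(tqD)\). Therefore, for large \(n\),
\[\frac{G''}{|G'|}\ge\frac{D''}{|D'|}-\frac{|D'|}{D}\ge\frac{1-O(1/n)}{t}-C>A.\]
Hence \(q\varphi'=-G''-h'<0\). This proves (i).

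\medskip\noindent\textbf{Step 4. Convexity beyond the price support.} For \(t>\bar p\), \(D\) is \(C^1\) and \(G'=-h\). On \((\bar p,p_0+L)\) we have \(h\ge g_-m\) and \(h'\le Ah\), so
\[D''/|D'|\ge(n-2)g_-m-A>0.\]
On \((p_0+L,\bar p+L)\), Step 3 gives \(0<h(t)\le g_+\bar p\,\varphi(t-L)\). Hence
\[h'(t)\le Ah(t)-g(L)\varphi(t-L)\le\Big(A-\frac{g_-}{g_+\bar p}\Big)h(t)<0,\]
so \(G\), and with it \(D\), is strictly convex there. Beyond \(\bar p+L\), \(D\) is constant. With Lemma \ref{convex}, this proves (ii).

\medskip\noindent\textbf{Step 5. Unrestricted deviations.} By Lemma \ref{convex}(ii) and \eqref{eqm}, no offer with \(p\le P\) earns more than \(v\), and those with \(p<p_0\) earn strictly less. For large \(n\) we have \(\bar p\le P/2\), so \eqref{hlow} gives
\[D(P)\le(1-g_-mP/2)^{n-1}D(P/2)<\tfrac12qP\,D(P/2)\le\tfrac12P\,Q(P/2)\le v+\lambda.\]
An offer with \(p\in[P,1]\) sells with probability at most \(D(P)<v+\lambda/p\). This proves (iii).
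\end{proof}

\subsection{Lemma \ref{unique} Proof}\label{uniqueproof}
\begin{proof}
Suppose \(\Phi_1,\Phi_2\) are two such equilibria, with parameters \(\lambda_1,\lambda_2\). Let \(\delta=\max|\Phi_1-\Phi_2|>0\), and label them so that \(\Phi_2-\Phi_1\) attains \(\delta\). Write
\[G_i=q(1-\Phi_i)+B_i,\qquad B_i(t)=\int_0^L\big(1-\Phi_i(t-u)\big)g(u)\,du.\]
Then \(|G_1-G_2|\le\delta\). The functions \(\Phi_1,\Phi_2\) differ only on an interval of length \(O(1/n)\), so \(|B_1-B_2|=O(\delta/n)\) uniformly.

We first bound \(\lambda_1/\lambda_2\) from above. For \(t\ge\bar p_1\) we have \(G_2\ge B_2\ge G_1-O(\delta/n)\). By Minkowski's inequality,
\[Q_2(\bar p_1)^{1/(n-1)}\ge Q_1(\bar p_1)^{1/(n-1)}-O(\delta/n).\]
The first term on the right is at least the constant \(q\,\P(y>P)>0\). Since \(\lambda_1=\bar p_1Q_1(\bar p_1)\) and \(\lambda_2\ge\bar p_1Q_2(\bar p_1)\),
\[\lambda_1/\lambda_2\le\big(1-O(\delta/n)\big)^{-(n-1)}\le1+O(\delta).\]

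For a lower bound, let \(t\) be the smallest point at which \(\Phi_2-\Phi_1=\delta\). It belongs to the support of \(\Phi_2\), since otherwise a slightly smaller point would do as well. By \eqref{eqm}, \(\lambda_1/\lambda_2\ge Q_1(t)/Q_2(t)\). For large \(n\), \(G_1(t)-G_2(t)\ge q\delta/2\). Convexity of \(u\mapsto u^{n-1}\) and \eqref{decay} give
\begin{align*}
Q_1(t)-Q_2(t)&\ge(n-1)\delta\Big[\frac{q^2}2G_2(t)^{n-2}-\int_0^LG_2(t+u)^{n-2}g(u)\,du\Big]\\
&\ge(n-1)\delta\,\frac{q^2}{4}\,G_2(t)^{n-2}.
\end{align*}
As \(Q_2(t)\le G_2(t)^{n-2}\), we get \(\lambda_1/\lambda_2\ge1+(n-1)\delta q^2/4\). For large \(n\) the two bounds contradict each other.
\end{proof}

\subsection{Asymptotics in Proposition \ref{main}}\label{asymptotics}
\begin{proof}
Let \(k=1-q\), and write \(G=q(1-\Phi)+B\) as in Appendix \ref{uniqueproof}. Then \(B\le k\) and
\[\P(y>t)\le B(t)\le\P(y>t)+g_+\E p.\]
We have \(\pi=\bar pQ(\bar p)\le\bar pk^{n-1}\) and \(G(t)^{n-1}\le\pi/(qt)\). Fix \(\theta>0\). Then \(G(\theta/n)\le k+O(1/n)\) and \(B(\theta/n)\ge k-O(1/n)\), with constants now depending on \(\theta\). So \(\Phi(\theta/n)\to1\). Since \(n\bar p\) is bounded, \(n\E p\to0\). Consequently, uniformly for bounded \(\theta\),
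\[\big(B(\theta/n)/k\big)^{n-1}=e^{-\theta f(z)/k}+o(1).\]
Now \(\pi\ge(\theta/n)qB(\theta/n)^{n-1}\) for each \(\theta\) and large \(n\), while \eqref{decay} gives \(\pi=\bar p\,(q+O(1/n))B(\bar p)^{n-1}\). So \(n\bar p\) converges to the unique maximizer \(k/f(z)\) of \(\theta e^{-\theta f(z)/k}\), and \(n\pi/(qk^{n-1})\) converges to the maximum \(k/(ef(z))\).
\end{proof}

\subsection{Proposition \ref{thin} Proof}\label{thinproof}
\begin{proof}
Let \(s(u)=\E(\min\{x,z\}-u)^+\). It equals \((1-u)^2/(2(1-a))-c\) on \([a,z]\) and continues along its tangent to the left of \(a\). Hence it is log-concave. Let \(\alpha\) solve \(s(\alpha)=\alpha(1+F(\alpha))\). As \(a,c\to0\), \(\alpha\to\sqrt5-2\). Set
\[k=F(\alpha),\qquad p=\frac{s(\alpha)}{1-k},\qquad\gamma=p-\alpha=\frac{2\alpha k}{1-k}.\]
We construct a strategy with price \(p\) under which \(W<0\) with probability \(k\), and \(W\) is otherwise uniform on \([0,2\alpha]\).

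\medskip\noindent\textbf{Signals.} The uniform law on \([-\alpha,\alpha]\) is a mixture of mean-zero laws on pairs \(\{-d_1,d_2\}\), where \(d_2\) has probability \(\omega=d_1/(d_1+d_2)\). With probability \(1/3\), take \(d_1=d_2\) uniform on \([0,\alpha/3]\). Spread the remaining probability over \(d_1\in[\alpha/3,\alpha]\) with density \((d_1+d_2)/(2\alpha d_2)\), where \(d_1^2+d_2^2=10\alpha^2/9\). Both signs then receive density \(1/(2\alpha)\). Moreover, \(\omega\ge1/4\) and \(d_1+d_2\le\sqrt{20}\,\alpha/3\).

Given \((d_1,d_2)\), the signal reports ``low'' when \(x<\alpha\). Otherwise it reports ``middle'' or ``high,'' the latter with conditional probability \(\omega\). The posterior means of these two reports are
\[p+\alpha-d_1\qquad\text{and}\qquad p+\alpha+d_2+\frac{c}{\omega(1-k)}.\]
They average to \(p+\alpha+c/(1-k)=(1+\alpha)/2\), as required. Such a signal exists if the high mean is at most \(1-\omega(1-\alpha)/2\), the mean of the top \(\omega\)-fraction of \([\alpha,1]\). This condition rearranges to
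\[d_1+d_2+\frac{c}{\omega(1-k)}\le\frac{1-\alpha}{2}.\]
It holds for small \(a\) and \(c\), because at \(\alpha=\sqrt5-2\) we have \(\sqrt{20}\,\alpha/3<0.36\) and \((1-\alpha)/2>0.38\).

The index of the signal is \(p+\alpha+d_2\). So \(W\) is negative after ``low,'' and equals \(\alpha-d_1\) or \(\alpha+d_2\) otherwise. The mixture has the desired law.

\medskip\noindent\textbf{Optimality.} With \(b=(1-k)/(2\alpha)\), we have \(K(w)=b(w+\gamma)\) on \([0,2\alpha]\). Every effective value \(w\) thus sells with probability at most \(b(w+\gamma)^+\). By (F3), an offer at price \(p'\) earns at most \(bp's(p'-\gamma)\). This bound is log-concave in \(p'\). It is stationary at \(p'=p\), because \(s(\alpha)=p(1-k)=-ps'(\alpha)\). Each offer in the strategy earns \(bp(1-k)(\alpha+\gamma)=bps(\alpha)\), which is the maximum of the bound.
\end{proof}

\subsection{Proposition \ref{reversal} Proof}\label{reversalproof}
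\begin{proof}
Let \(\varepsilon=1-q\), so that \(\P(y>u)=\varepsilon(1-u/L)^2\) on \([0,L]\). As \(c\uparrow\mu-a\), both \(L\) and \(\varepsilon\) tend to \(0\). Assume \(L<a\) and \(\varepsilon<1/2\). By Appendix \ref{existproof}, the market restricted to full information and prices in \([0,L]\) has a symmetric equilibrium with atomless \(\Phi\) and profit \(\pi>0\). It satisfies \(Q(t)\le\pi/t\) on \((0,L]\), with equality on the support.

\medskip\noindent\textbf{Equilibrium.} For \(t\ge\bar p\),
\[G(t)=\varepsilon\,\E\big[\big((1-\tfrac{t-p}L)^+\big)^2\big],\qquad h(t)=\frac{2\varepsilon}{L}\E\big(1-\tfrac{t-p}L\big)^+\ge\frac2LG(t).\]
So \(D\) is convex on \((\bar p,\infty)\), and \(|Q'|\ge2(n-1)Q/L\) there. By \eqref{dG}, \(Q\) is at least this steep just to the left of \(\bar p\). Optimality of \(\bar p\) then gives
\[\bar p\le\frac{L}{2(n-1)}.\]
The same slope bound shows that \(tQ(t)\) is nonincreasing for \(t\ge L/2\). Thus \(Q(t)\le\pi/t\) for all \(t>0\).

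Apply Lemma \ref{convex} with \(v=0\), \(\lambda=\pi\), \(A=0\), \(A'=1/(L-\bar p)\), and \(C=2\varepsilon/(qL)\). Since \(Q\le D\), the left side of \eqref{star} is at most
\[\frac1{n-1}+\frac{\varepsilon}{q(n-1)}+\frac{n-2}{q(n-1)}=\frac1q<2.\]
Hence no offer earns more than \(\pi\), and \(\Phi\) is an equilibrium of the unrestricted market.

\medskip\noindent\textbf{Welfare.} We have \(z-(\mu-c)=\E y=\varepsilon L/3\). By Proposition \ref{thickwelfare}, it suffices to show that \(n\pi/q<\varepsilon L/3\). Note first that \(\pi\le\bar p\,G(\bar p)^{n-1}\le\bar p\,\varepsilon^{n-1}\). For \(n\ge3\) this gives \(n\pi/q\le\frac32L\varepsilon^2\), which is enough when \(\varepsilon<2/9\).

For \(n=2\), it gives \(G(t)\le\min\{1,\pi/(qt)\}\le\min\{1,\varepsilon L/t\}\). Therefore
\[\E p\le\int_0^LG(t)\,dt\le\varepsilon L\big(1+\log(1/\varepsilon)\big).\]
Using \(\bar p\le L/2\) and \(\max_{u\in[0,1]}u(1-u)^2=4/27\),
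\[\pi\le\bar p\,G(\bar p)\le\varepsilon\bar p\Big[\Big(1-\frac{\bar p}L\Big)^2+\frac{2\E p}L\Big]\le\varepsilon L\Big[\frac4{27}+\varepsilon\big(1+\log(1/\varepsilon)\big)\Big].\]
Thus \(2\pi/q\le\varepsilon L\,(8/27+o(1))\) as \(\varepsilon\to0\), which is less than \(\varepsilon L/3\) for small \(\varepsilon\).
\end{proof}

\end{document}
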